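# Time reversal and local asymptotics for the block counting process of Λ-coalescents that come down from infinity

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $N$ be the block counting process of a standard Λ-coalescent that comes down from infinity. Berestycki, Berestycki and Limic found its first-order behaviour at small times, and Limic and Talarczyk found its fluctuations for two classes of measures Λ. We study the individual probabilities $P(N_t=n)$, with no regularity assumption on Λ. We show that $N$, read backwards, is an explicit Markov chain up to a density $e^{O(t)}$, with an absolute constant in the exponent. This gives a renewal theorem for every Λ: the probability of ever having exactly $n$ blocks is asymptotic to the reciprocal of the mean jump size at $n$. We then prove that $N_t$ satisfies a local limit theorem if and only if Λ satisfies Feller's condition at zero. In particular, the known stable and Gaussian limits of $N_t$ hold pointwise and in total variation.

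## 1. Introduction and main results

### 1.1. Background

Let Λ be a probability measure on $[0,1)$, possibly with an atom at 0. The Λ-coalescent was introduced by Pitman [13] and Sagitov [14]. Its number of blocks jumps from $m$ to $n<m$ at rate
$$q(m,n)=\binom m{n-1}\int y^{m-n-1}(1-y)^{n-1}\Lambda(dy).$$
The total jump rate and the mean rate of decrease are
$$\lambda_m=\sum_{n<m}q(m,n),\qquad \gamma_m=\sum_{n<m}(m-n)q(m,n).$$
For $n\ge2$ put
$$\mu_n=1/\gamma_n,\qquad a_n=n\mu_n,\qquad \tau_n=\sum_{k\ge n}\mu_k .$$
Let $N_t$ be the number of blocks at time $t$ when the process starts from infinitely many singletons. By Schweinsberg's criterion [15], $N_t$ is finite for all $t>0$ exactly when $\tau_2<\infty$. **This is assumed throughout.**

Let $\Psi(x)=\int((1-y)^x-1+xy)y^{-2}\Lambda(dy)$, so that $\Psi(n)=\gamma_n$, and define $v_t$ by $\int_{v_t}^\infty dx/\Psi(x)=t$. Berestycki, Berestycki and Limic [1] proved that $N_t/v_t\to1$ as $t\to0$. Limic and Talarczyk [8] asked whether the error can be described in a universal way. Under the assumption
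$$\Lambda\text{ has near }0\text{ a density asymptotic to }Ay^{-\beta},\quad 0<\beta<1,\tag{A}$$
they obtained a $(1+\beta)$-stable limit for $t^{-1/(1+\beta)}(N_t/v_t-1)$; see also [10]. In [9] they obtained a Gaussian limit for $t^{-1/2}(N_t/v_t-1)$ when $\Lambda(\{0\})>0$.

Much less is known about single values of $N$. Let $V_n$ be the event that $N$ visits $n$. Under (A), Berestycki, Berestycki and Schweinsberg [2, Theorem 1.8] showed that $P(V_n)\to\beta$. Hénard [5] and Möhle [11] computed hitting probabilities for the $\mathrm{Beta}(1-\beta,1+\beta)$ family. These arguments compare the jumps with those of one fixed random walk, which does not exist for general Λ.

Kersting, Schweinsberg and Wakolbinger [6] described the time reversal of $N$ in terms of an invariant measure. That measure solves an infinite linear system, and they give it explicitly for Kingman's coalescent and the above Beta family. We identify its asymptotics for every Λ, and use this to study the law of $N_t$.

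### 1.2. Main results

Let $R$ and $L$ be the increasing chains on $\{2,3,\dots\}$ with jump rates
$$r(n,m)=\frac{\gamma_n}{\gamma_m}\,q(m,n),\qquad \Gamma(n,m)=\frac{n-1}{m}\,q(m,n),\qquad m>n .$$
Each is set equal to $\infty$ from its explosion time $\zeta$ on. The subscript in $P_n$ and $E_n$ is the starting point. The chain $L$ is the fixation line, shifted by one. It is dual to $N$ (see [5, Lemma 2.1] and [4]):
$$P(N_t\ge n)=P_n(L\text{ has not exploded by time }t).\tag{1.1}$$
Define
$$w_n=\sum_{m>n}r(n,m)-\lambda_n,\qquad W_s=\exp\int_0^s w_{R_u}\,du .$$
On $V_n$, let $T$ be the time at which $N$ leaves $n$. The reversed path is $\check N_s=N_{(T-s)-}$ for $s<T$, and $\check N_s=\infty$ afterwards.

**Theorem 1.1.** *There is an absolute constant $K$ such that $|w_n|\le K$ for all Λ and $n\ge 2$. The chain $R$ explodes almost surely, and for every measurable set $B$ of paths,*
$$P(V_n,\ \check N\in B)=\frac{\lambda_n}{\gamma_n}\,E_n[W_\zeta;\ R\in B].\tag{1.2}$$
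*Under $P_n$, the explosion time of $R$ has a density $p_n$ such that*
$$e^{-Kt}\,\frac{p_n(t)}{\gamma_n}\le P(N_t=n)\le e^{Kt}\,\frac{p_n(t)}{\gamma_n}\qquad\text{for all }t>0.\tag{1.3}$$

**Theorem 1.2.** *There are absolute constants $c_0,C>0$ such that, whenever $\tau_n\le c_0$,*
$$\Big|\frac{\gamma_n}{\lambda_n}P(V_n)-1\Big|\le C\tau_n .$$
*Given $V_n$, the law of $\check N$ is within total variation distance $C\tau_n$ of the law of $R$, and within $C\sqrt{\tau_n}$ of the law of $L$, both started from $n$.*

**Remark 1.3.** (a) Equivalently, the expected time spent with $n$ blocks is $\gamma_n^{-1}(1+O(\tau_n))$. Up to normalization, these expected times form the invariant measure of [6].

(b) Under (A) we have $\lambda_n/\gamma_n\to\beta$, which recovers the result of [2]. In general the ratio may oscillate or tend to zero. For $\Lambda(dy)=\log(1/y)\,dy$ we get $P(V_n)\sim2/\log n$.

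(c) The relative error in (1.3) is uniform in $n$, so the formula holds far into both tails.

We now turn to the local limit theorem. Put
$$\varphi(x)=\int (x\vee y)^{-2}\Lambda(dy),\qquad x>0.$$
Feller's condition [3], for the measure $y^{-2}\Lambda(dy)$ at zero, reads
$$\limsup_{x\to0}\ \frac{x^2\varphi(x)}{\Lambda([0,x])}<\infty.\tag{F}$$
For $0<t\le\tau_2$ let $n_t=\max\{n:\tau_n\ge t\}$ and $a(t)=a_{n_t}$. Monotonicity of $\Psi$ gives $|n_t-v_t|\le1$. Define $\sigma_t$ and $b_t$ by
$$\Phi(t,\sigma):=\int_0^t\varphi\Big(\frac{\sigma}{a(u)}\Big)du,\qquad \Phi(t,\sigma_t)=1,\qquad b_t=\sigma_t\gamma_{n_t}.$$
Let $Z_t$ be infinitely divisible with
$$\log Ee^{i\xi Z_t}=\int\big(e^{i\xi x}-1-i\xi(x\wedge1)\big)\Pi_t(dx),\qquad \Pi_t=\int_0^t\sum_{m}\Gamma(n_u,m)\,\delta_{(\tau_{n_u}-\tau_m)/\sigma_t}\,du .$$
Finally, let $c_t\sim v_t$ be the integer centering constructed in Section 4.1.

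**Theorem 1.4.** *The following are equivalent.*

*(i) Condition (F) holds.*

*(ii) The family $(Z_t)$ is tight as $t\to0$. If $Z_t\Rightarrow Z$ along a sequence $t\to0$, then $Z$ has a continuous density $f$ vanishing at $\pm\infty$, and along that sequence*
$$\sup_{k\ge v_t/2}\Big|b_tP(N_t=k)-f\Big(\frac{c_t-k}{b_t}\Big)\Big|\to0,\qquad d_{TV}\big(N_t,\lfloor c_t-b_tZ\rfloor\big)\to0 .$$

*(iii) There exist $c'_t\in\mathbb R$ and $b'_t>0$ such that, as $t\to0$, the family $(N_t-c'_t)/b'_t$ is tight and $b'_t\sup_{k\ge v_t/2}P(N_t=k)$ is bounded.*

Thus, if (F) fails, no choice of centering and scale gives a local limit theorem. If (F) holds, the convergence of types theorem turns any weak limit theorem into a local one.

**Corollary 1.5.** *Assume (F), and suppose that $(N_t-c_t')/b_t'$ converges in law to a nondegenerate $X$. Then $X$ has a continuous density $f_X$,*
$$\sup_{k\ge v_t/2}\Big|b'_tP(N_t=k)-f_X\Big(\frac{k-c'_t}{b'_t}\Big)\Big|\to0,$$
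*and $d_{TV}(N_t,\lfloor c'_t+b'_tX\rfloor)\to0$.*

**Remark 1.6.** (a) By Karamata's theorem, (F) holds if $\Lambda([0,x])$ is regularly varying at 0. This includes the case $\Lambda(\{0\})>0$. So Corollary 1.5 applies with $c'_t=v_t$ to the stable limit of [8] and the Gaussian limit of [9].

(b) Let Λ be proportional to $\sum_{k\ge1}\sqrt{y_k}\,\delta_{y_k}$. For $y_k=2^{-k}$, condition (F) holds without regular variation. For $y_k=2^{-2^k}$ it fails, as one sees by taking $x$ just below $y_k$. Both coalescents come down from infinity by (2.1) below, so Theorems 1.1 and 1.2 apply to both.

### 1.3. Main tools

The bound $|w_n|\le K$ says that the explicit measure $(\mu_n)$ is invariant for $N$ up to a bounded potential. The coalescent from infinity is the limit of coalescents started from any initial laws that escape to infinity. We choose initial laws for which reversal with respect to $\mu$ is exact. Reversal with respect to a reference measure is classical [12], and was applied to coalescents in [6].

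Formula (1.3) converts a question about a lattice variable into one about a density in time. We approximate the explosion time by freezing coefficients in a Poisson construction, in the spirit of [8]. We then prove regularity of its density by coupling. Concave test functions for couplings of jump processes are a known device; see [7].

Section 2 contains estimates on the rates, and Section 3 proves Theorems 1.1 and 1.2. Section 4 proves that (F) is sufficient in Theorem 1.4, and Section 5 that it is necessary. The positive constants $c,C$ change from line to line. They are absolute in Sections 2 and 3, and may depend on Λ afterwards.

## 2. Preliminary results

Write $\nu(dy)=y^{-2}\Lambda(dy)$, and note that $\nu((1/2,1))\le4$. In an integral against $\nu$, an atom at 0 contributes $\Lambda(\{0\})$ times the limit of $y^{-2}$ times the integrand. Let $h_n=\gamma_n/n=1/a_n$. We have $\gamma_n=\int\gamma_n(y)\nu(dy)$, where
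$$\gamma_n(y)=ny-1+(1-y)^n\asymp\min(ny,n^2y^2).$$
Hence
$$c\int\min(n,1/y)\,\Lambda(dy)\le h_n\le\int\min(n,1/y)\,\Lambda(dy).\tag{2.1}$$

**Lemma 2.1.** *For $n\ge2$ and $j\ge0$,*
$$1\le\frac{h_{n+j}}{h_n}\le1+\frac j{n-1},\qquad\Big|1-\frac{h_n}{h_{n+j}}-\frac{\lambda_n}{\gamma_n}\frac jn\Big|\le\frac{6j^2}{n^2}.\tag{2.2}$$
*Consequently, $a_n$ and $\mu_n$ are nonincreasing, $a_n\le\min(2,\tau_n)$, and $(1-3j/n)\mu_n\le\mu_{n+j}\le n\mu_n/(n+j)$. If $j\le n$, then $\mu_{n+j}\ge\mu_n/6$ and $a_{n+j}\ge a_n/3$.*

*Proof.* Direct calculation, with $h_1=0$, gives
$$d_n:=h_n-h_{n-1}=\frac{\lambda_n}{n(n-1)}=\int\!\!\int_0^y u(1-u)^{n-2}du\,\nu(dy).$$
So $d_n$ is nonincreasing, while $n(n-1)d_n=\lambda_n$ is nondecreasing. Put $\delta=\lambda_n/\gamma_n=(n-1)d_n/h_n\le1$. Summing $d_n\,n(n-1)/(k(k-1))\le d_k\le d_n$ over $n<k\le n+j$ gives
$$\frac{\delta j}{n+j}\le x:=\frac{h_{n+j}}{h_n}-1\le\frac{\delta j}{n-1}.$$
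Therefore $|x-\delta j/n|\le2j^2/n^2$ and $0\le x-x/(1+x)\le4j^2/n^2$. This proves (2.2).

The remaining claims follow from $h_2=1/2$ and from
$$\frac{n(n-1)}{m(m-1)}\le\frac{\mu_m}{\mu_n}\le\frac nm,\qquad m\ge n.\qquad∎$$

We construct $L$ from a Poisson point process. Events of size $y$ arrive at rate $\nu(dy)$. Each carries independent variables $G_1,G_2,\dots$ with $P_y(G_i=j)=(1-y)y^j$, $j\ge0$. An atom of Λ at 0 produces each sequence $G$ of sum 2 at rate $\Lambda(\{0\})$. An event moves the chain from $n$ to $n+J_n$, where
$$S_n=G_1+\dots+G_{n-1},\qquad J_n=(S_n-1)^+ .$$
The negative binomial formula shows that the rates are $\Gamma$. The construction preserves the order of starting points. Also,
$$\sum_{m>k}\Gamma(n,m)=\sum_{l<n}q(k,l),\qquad 2\le n\le k,\tag{2.3}$$
because both sides equal $\int P(\mathrm{Bin}(k,y)\ge k-n+2)\,\nu(dy)$. In particular, $L$ leaves $n$ at rate $\lambda_n$.

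Let $L^\circ$, with rates $\Gamma^\circ$, be the chain that uses only events with $y\le1/2$. For a function $g$ of an event, write $\langle g\rangle=\int_{[0,1/2]}E_y[g]\,\nu(dy)$.

For $y\le1/2$, the negative binomial moments give
$$(1-y)E_yJ_n=\gamma_n(y),\qquad E_yJ_n\le2ny,\qquad E_yJ_n^2\le E_yS_n(S_n-1)\le4n^2y^2 .$$
Hence
$$|\langle J_n\rangle-\gamma_n|\le Cn,\qquad\langle J_n^2\rangle\le4n^2.\tag{2.4}$$
Moreover, still for $y\le 1/2$,
$$P_y(J_n=1)\ge cn^2y^2\ \text{ if }ny\le1,\qquad P_y(cny\le J_n\le Cny)\ge c\ \text{ if }ny>1.\tag{2.5}$$
The first bound is immediate. The second follows from the Paley–Zygmund and Markov inequalities.

Set $\Delta_n=\tau_n-\tau_{n+J_n}$ and $F_n=\langle\Delta_n\rangle$. We use the conventions $\tau_\infty=a_\infty=\Delta_\infty=0$ and $F_\infty=1$.

**Lemma 2.2.** *We have $|w_n|\le K$. For $2\le n<m\le\infty$ and $D=\tau_n-\tau_m$,*
$$|F_n-1|\le Ca_n,\qquad\langle\Delta_n^2\rangle\le4a_n^2,\qquad|F_n-F_m|\le CD,\tag{2.6}$$
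$$\langle(\Delta_n-\Delta_m)^2\rangle\le C(D^2+D/m).\tag{2.7}$$
*Furthermore,*
$$c\big(\varphi(\sigma/a_n)-4\big)\le\langle1\wedge(\Delta_n/\sigma)^2\rangle\le4\varphi(\sigma/a_n),\tag{2.8}$$
*where the upper bound holds for all $\sigma>0$ and the lower bound for $\sigma\ge\mu_n$.*

*Proof.* The definitions give
$$r(n,m)=\frac n{n-1}\frac{h_n}{h_m}\Gamma(n,m).\tag{2.9}$$
Thus
$$\frac{n-1}n\,w_n=\frac{\lambda_n}n-\int E_y\Big[1-\frac{h_n}{h_{n+J_n}}\Big]\nu(dy).$$
The range $y>1/2$ contributes at most 4 to the integral. By (2.2) and (2.4), the rest of the integral equals
$$\frac{\lambda_n}{\gamma_n}\frac{\langle J_n\rangle}n+O(1)=\frac{\lambda_n}n+O(1).$$
So $w_n$ is bounded.

The first two bounds in (2.6) follow from (2.4) and $\mu_n(J_n-3J_n^2/n)\le\Delta_n\le\mu_nJ_n$. For the third, let $q^\circ$ denote the part of $q$ coming from $y\le1/2$. Identity (2.3) also holds for these parts, so
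$$F_n=\sum_{k\ge n}\mu_k\sum_{l<n}q^\circ(k,l),\qquad F_{n+1}-F_n=\sum_{k>n}\mu_kq^\circ(k,n)-\mu_n\sum_{l<n}q^\circ(n,l).$$
The last expression is $\mu_n$ times the contribution of $y\le1/2$ to $w_n$. By (2.9), the contribution of $y>1/2$ is at most 4 in absolute value. Hence $|F_{n+1}-F_n|\le(K+4)\mu_n$, and summing gives the third bound.

If $m>2n$, then $D\ge a_n/6$, and (2.7) follows from (2.6). Otherwise let $i=m-n$, so that $D\ge i\mu_n/6$. Lemma 2.1 gives
$$|\Delta_n-\Delta_m|\le\sum_{l<J_n}(\mu_{n+l}-\mu_{m+l})+\mu_n(J_m-J_n)\le\mu_n\Big(\frac{3iJ_n}n+J_m-J_n\Big).$$
The variable $S'=S_m-S_n$ is independent of $S_n$, and
$$(J_m-J_n)^2\le2S'(S'-1)+1_{\{S'=1,\,S_n\ge1\}}.$$
The right side has $P_y$-mean at most $Ci^2y^2+iy\min(1,ny)$. By (2.1) and (2.4), the left side of (2.7) is therefore at most $C\mu_n^2(i^2+ih_n)\le C(D^2+D/n)$. Since $m\le2n$, this proves (2.7).

Finally, $\varphi(x)=\int(1\wedge y^2/x^2)\,\nu(dy)$. The upper bound in (2.8) follows from $E_y\Delta_n^2\le4a_n^2y^2$. The lower bound follows from (2.5) and $\Delta_n\ge\mu_n\min(J_n,n)/6$. ∎

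We write $\tau(k)$ for $\tau_k$ when convenient. By (2.6), the process $\tau(L^\circ_u)+u\wedge\zeta$ has drift at most $Ca_n$ in absolute value under $P_n$. The bracket of its martingale part grows at rate at most $4a_n^2$. Doob's inequality gives
$$E_n\sup_{u\le s}\big|\tau(L^\circ_u)+u\wedge\zeta-\tau_n\big|^2\le Ca_n^2s,\qquad s\le1.\tag{2.10}$$

## 3. Time reversal

By (2.2) and (2.9),
$$\Big|\frac{r(k,k+j)}{\Gamma(k,k+j)}-1\Big|\le\min\Big(1,\frac{2j}k\Big)\tag{3.1}$$
whenever the denominator is positive. So $r(k,k+j)\ge r^\circ(k,k+j):=(1-2j/k)^+\,\Gamma^\circ(k,k+j)$. From (2.4) and (2.6),
$$\sum_mr^\circ(k,m)(\tau_k-\tau_m)\ge1-Ca_k,\qquad\sum_mr^\circ(k,m)(\tau_k-\tau_m)^2\le4a_k^2.\tag{3.2}$$

**Lemma 3.1.** *The chain $R$ explodes almost surely. If $\tau_n\le c_0$, with $c_0$ a small absolute constant, then $E_ne^{K\zeta}\le1+C\tau_n$, and the laws of $R$ and $L$ under $P_n$ are at total variation distance at most $C\sqrt{\tau_n}$. For all $n$ and $s\le1$, the laws of $R$, $L$ and $L^\circ$ on $[0,s]$ are within $C\sqrt s$ of each other.*

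*Proof.* If $\tau_k\le c_0$, then by (3.2) the generator of $R$ applied to $\tau$ is at most $-1/2$ at $k$. Dynkin's formula gives $E_k\zeta\le2\tau_k$ for all such $k$. Every state has a positive jump rate, so $R$ explodes from any starting point. The Markov property now gives $E_n\zeta^j\le j!\,(2\tau_n)^j$, and the exponential bound follows.

Since $x\log x-x+1\le(x-1)^2$, the relative entropy of $R$ with respect to $L$ grows, at state $k$, at rate at most
$$\sum_j\Gamma(k,k+j)\min(1,2j/k)^2\le C .$$
Here we used (3.1) and (2.4). Stop the chains on leaving $\{2,\dots,M\}$ and let $M\to\infty$. The entropy on $[0,s]$ is then at most $CE_n(s\wedge\zeta)$, also for $s=\infty$. Pinsker's inequality compares $R$ with $L$. Finally, $L$ and $L^\circ$ agree on $[0,s]$ with probability at least $1-4s$. ∎

*Proof of Theorem 1.1.* On $\{2,\dots,M\}$, the transpose of the generator of $N$ with respect to $\mu$ is the generator of $R$ plus the diagonal matrix $w$. Both chains are monotone in time, so exponentiating these finite matrices gives
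$$\mu_kP_k(N_t=n)=\mu_nE_n[W_t;\,R_t=k],\qquad k,n\ge2.\tag{3.3}$$
Consider the initial measure
$$e_M(k)=\sum_{m>M}\mu_mq(m,k),\qquad1\le k\le M .$$
By (2.3), its total mass is
$$\sum_m\Gamma(M+1,m)(\tau_{M+1}-\tau_m)=F_{M+1}+O(\tau_{M+1}),$$
which tends to 1. Also $e_M(k)\to0$ for each fixed $k$, because the defining series converges. For $k\ge2$ this follows from $w_k<\infty$, and for $k=1$ from $q(m,1)\le1$.

The block count of the restriction to $k$ individuals increases to $N_t$ as $k\to\infty$. Hence, boundedly in $t$,
$$\rho^M_t(n):=\gamma_n\sum_{k\le M}e_M(k)P_k(N_t=n)\ \longrightarrow\ \rho_t(n):=\gamma_nP(N_t=n).$$
For $k\ge2$ we have $e_M(k)=\mu_k\sum_{m>M}r(k,m)$. So (3.3) gives, for $n\le M$,
$$\rho_t^M(n)\,dt=E_n[W_{T_M};\,T_M\in dt],\tag{3.4}$$
where $T_M$ is the first time that $R$ exceeds $M$.

Test (3.4) against a continuous function with compact support, and let $M\to\infty$. Since $T_M\uparrow\zeta$ and $w$ is bounded, we obtain
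$$\rho_t(n)\,dt=E_n[W_\zeta;\,\zeta\in dt].\tag{3.5}$$
This proves (1.3) for a suitable version of $p_n$.

Now fix $0=s_0<\dots<s_j$ and states $n=k_0\le\dots\le k_j<\infty$. The process leaves $n$ at rate $\lambda_n$. The compensation formula, the Markov property and (3.3) give
$$\begin{aligned}P(V_n,\ \check N_{s_i}=k_i\ \forall i)&=\lambda_n\int_{s_j}^\infty P(N_{t-s_i}=k_i\ \forall i)\,dt\\&=\lambda_n\mu_n\,E_n[W_{s_j};\,R_{s_i}=k_i\ \forall i]\int_0^\infty\rho_u(k_j)\,du .\end{aligned}$$
By (3.5), the last integral is $E_{k_j}W_\zeta$. The Markov property of $R$ yields (1.2) for these cylinder sets, and they determine both measures. ∎

*Proof of Theorem 1.2.* Lemma 3.1 gives $E_n|W_\zeta-1|\le C\tau_n$. Insert this in (1.2), and use the comparison of $R$ with $L$ from the same lemma. ∎

## 4. Proof of Theorem 1.4: sufficiency of (F)

We first collect some facts about the scales, then state three intermediate results. They are proved in Sections 4.1–4.3 and combined in Section 4.4.

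The function $a$ is nondecreasing and left-continuous. We set $a(u)=0$ for $u\le0$, and $\varphi(\infty)=0$. The function $\varphi$ decreases, while $x^2\varphi(x)$ is nondecreasing and equals 1 for $x\ge1$. Put
$$\kappa_t^2=\int_0^ta(u)^2du,\qquad\eta_t=t^{1/4}a(t),\qquad\mathcal I_t=\{n:|\tau_n-t|\le\eta_t\}.$$
Lemma 2.1 shows that $a(t)\le2t$, and that $a(u)\ge a(t)/3$ on $(t-a(t)/6,t]$. Therefore
$$a(t)\varphi(\sigma/a(t))\le54\,\Phi(t,\sigma),\qquad\kappa_t^2\ge a(t)^3/54,\qquad\sigma_t\le\kappa_t\le a(t)\sqrt t.\tag{4.1}$$
The same lemma shows that $n/n_t\to1$ uniformly over $n\in\mathcal I_t$ as $t\to0$. Hence $\mu_n\sim\mu_{n_t}$ and $a_n\sim a(t)$ on $\mathcal I_t$.

By Jensen's inequality and (2.1), $\varphi(1/n)\ge h_n^2$. For fixed $B\ge1$, (4.1) then gives $\Phi(t,B\mu_{n_t})\ge h_{n_t}/(54B^2)\to\infty$. Consequently
$$b_t=\sigma_t/\mu_{n_t}\to\infty,\qquad b_t/n_t=\sigma_t/a(t)\le\sqrt t.\tag{4.2}$$

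The first result does not need (F).

**Proposition 4.1.** *There are integers $c_t\sim v_t$ with the following property. Let $t\to0$ and $(c_t-n)/b_t\to z\in\mathbb R$. Then, for fixed $x\in\mathbb R$ and $\varepsilon>0$,*
$$P(Z_t\le z-x-\varepsilon)-o(1)\le P_n(\zeta>t+x\sigma_t)\le P(Z_t\le z-x+\varepsilon)+o(1).$$
*Here $\zeta$ may be the explosion time of $R$, $L$ or $L^\circ$.*

Now assume (F). Almost everywhere, $x\varphi'(x)=-2x^{-2}\Lambda([0,x])$. So there is $\alpha\in(0,1/2]$ such that
$$\Lambda([0,x])\ge c\,x^2\varphi(x)\ \text{ for all }x>0,\qquad x^\alpha\varphi(x)\text{ is nonincreasing}.\tag{4.3}$$

**Lemma 4.2.** *Assume (F). For $n\ge2$, $\sigma>0$ and $s,\delta\in[0,1]$, under $P_n$,*
$$d_{TV}(L^\circ_{s+\delta},L^\circ_s)\le C(\delta/\sigma)^\alpha+P_n\Big(\int_0^s\varphi(\sigma/a_{L^\circ_u})\,du<\tfrac14\Big).$$

**Proposition 4.3.** *Assume (F). For all small $t$ and all $n\ge2$,*
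$$\sigma_t\rho_t(n)\le C\exp\big(-(t-\tau_n)^+/\kappa_t\big).\tag{4.4}$$
*If also $\tau_n\ge t-\eta_t/2$ and $0\le\delta\le\sigma_t$, then*
$$\sigma_t|\rho_{t+\delta}(n)-\rho_t(n)|\le C\big((\delta/\sigma_t)^\alpha+\sqrt t\big).\tag{4.5}$$

### 4.1. Proof of Proposition 4.1

By Lemma 3.1 it suffices to treat $L^\circ$. Write $\sigma=\sigma_t$ and let $n\in\mathcal I_t$. All estimates are uniform in such $n$.

*Step 1: centering.* By (4.1), the integral of $\varphi(\sigma/a(u))$ between $t$ and $\tau_n$ is $O(t^{1/4})$. So $\Phi(\tau_n,\sigma)\le2$ for small $t$, and $a_k\varphi(\sigma/a_k)\le C$ for all $k\ge n$.

Put $F_k^\sigma=\langle\Delta_k\wedge\sigma\rangle$. The Cauchy–Schwarz inequality, (2.6) and (2.8) give
$$|F_k^\sigma-1|\le Ca_k\big(1+\varphi(\sigma/a_k)^{1/2}\big)\le C\sqrt{a_k},\qquad k\ge n.$$
Define $\vartheta_n=\sum_{k\ge n}\mu_k/F^\sigma_k$. A second application of Cauchy–Schwarz gives
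$$|\vartheta_n-\tau_n|\le Ca(t)\sqrt t=o(\eta_t).$$
So there is $c_t\in\mathcal I_t$ with $\vartheta_{c_t+1}<t\le\vartheta_{c_t}$, and $c_t\sim v_t$. If $(c_t-n)/b_t\to z$, then $n\in\mathcal I_t$ for small $t$, and
$$\vartheta_n=t+\sigma(z+o(1)).\tag{4.6}$$

*Step 2: freezing the coefficients.* Let $\ell(s)$ be the deterministic path that starts at $n$, stays at each $k\ge n$ for time $\mu_k/F_k^\sigma$, and equals $\infty$ from time $\vartheta_n$ on. Using the events that drive $L^\circ$, and with $F_\infty^\sigma=0$, set
$$U_s=\sum_{u\le s}\Delta_{\ell(u)}-\int_0^sF^\sigma_{\ell(u)}du,\qquad H_s=\sigma+\sup_{u\le s}|U_u| .$$
The process $U$ is the sum of an increasing process and a martingale with jumps $\Delta_{\ell(u)}\wedge\sigma$. By (2.8), this martingale has variance at most $C\sigma^2$. Hence
$$H_\infty\le O_P(\sigma)+|U_\infty|.\tag{4.7}$$

The variable $U_\infty/\sigma$ is infinitely divisible, with the same truncation function as $Z_t$. Its Lévy measure $\Pi'$ differs from $\Pi_t$ in three ways:

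- it omits the events with $y>1/2$;
- it has the extra factors $1/F_k^\sigma$;
- it uses the time range $(0,\tau_n]$ in place of $(0,t]$.

By Step 1 and (2.8), $\int(1\wedge x^2)\,|\Pi'-\Pi_t|(dx)\to0$. Coupling the common jumps, we may therefore assume that $U_\infty/\sigma=Z_t+o_P(1)$.

*Step 3: the error.* Define
$$\mathcal E_s=\sum_{u\le s}\big(\Delta_{\ell(u)}-\Delta_{L^\circ_{u-}}\big)+(s-\vartheta_n)^+-(s-\zeta)^+ .$$
Then
$$\big[\tau(L^\circ_s)-(s-\zeta)^+\big]-\big[\tau(\ell(s))-(s-\vartheta_n)^+\big]=\mathcal E_s-U_s+O(\mu_n).\tag{4.8}$$
Taking positive parts of the two brackets shows that
$$D_s:=|\tau(L^\circ_s)-\tau(\ell(s))|\le|\mathcal E_s|+|U_s|+C\mu_n .$$
The drift of $\mathcal E$ is $F_{\ell(s)}-F_{L^\circ_s}$, which is $O(D_s)$ by (2.6). By (2.7), the bracket of its martingale part grows at rate at most $C(D_s^2+D_s/\ell(s))$.

Let $T$ be the first time that $|\mathcal E_s|>H_s$, and put $I_s=\int_0^{s\wedge T}d\mathcal E_u/H_{u-}$. Before $T$ we have $D\le3H$. So $I$ has bounded drift, and its bracket at time $2t$ is at most
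$$Ct+\frac C\sigma\int_0^{\vartheta_n}\frac{du}{\ell(u)}\le Ct+\frac C\sigma\sum_{k\ge n}\frac{\mu_k}k\le Ct+\frac{C\mu_n}\sigma\to0 .$$
Thus $I^*:=\sup_{s\le2t}|I_s|\to0$ in probability.

Since $H$ increases, integration by parts gives $|\mathcal E_s|\le2H_sI^*$ for $s\le T\wedge2t$. If $I^*<1/2$, this forces $T>2t$. Hence $\mathcal E_{2t}/H_\infty\to0$ in probability.

By (2.10), $\zeta\le2t$ with probability tending to one. Also $\vartheta_n\le2t$. Evaluating (4.8) at $s=2t$ and using (4.7), we get
$$\zeta=\vartheta_n-\sigma\big(Z_t+o_P(1)(1+|Z_t|)\big).$$
Together with (4.6), this proves the proposition. ∎

### 4.2. Proof of Lemma 4.2

We couple two copies $X\le X'$ of $L^\circ$, where $X_0=n$ and $X_0'$ has the law of $L^\circ_\delta$. Suppose they are at $k\le m<\infty$. Both use the same event, with one exception. If $1\le J_k\le m-k$, the joint transition is replaced by two separate transitions, to $(k+J_k,m)$ and to $(k,m+J_m)$. Each of these has the original rate. After $X'$ explodes, $X$ continues alone.

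This rule preserves both marginals and the order. Once the copies meet, they stay together. Let $D=\tau(X)-\tau(X')$. By (2.6), the drift of $D$ is at most $CD$, and $ED_0\le C\delta$.

Fix a state $k<m\le\infty$. Put $i=\min(m-k,k)$ and $x=\min(D/a_k,1)$, so that $x\le i/k$. Jumps with $1\le J_k\le i$ move $X$ alone, and lower $D$ by $\Delta_k\ge\mu_kJ_k/6$. Apply (2.5) to the events with $y\le c'i/k$, where $c'$ is small. With (4.3), this gives
$$\langle\Delta_k^2;\,J_k\le i\rangle\ge c\,a_k^2\Lambda([0,c'x])\ge c\,a_k^2x^2\varphi(x)=c\,D^2\varphi(D/a_k).$$

The function $d\mapsto d^\alpha$ is concave, and its second derivative is at most $-\alpha(1-\alpha)D^{\alpha-2}$ on $(0,D]$. So, when $D>0$, the generator applied to $D^\alpha$ is at most
$$CD^\alpha-c\,D^\alpha\varphi(D/a_k).$$
Stop when $X$ exceeds a fixed level, and then let that level grow. It follows that
$$e^{-Cs}D_s^\alpha+c\int_0^se^{-Cu}D_u^\alpha\,\varphi(D_u/a_{X_u})1_{\{D_u>0\}}\,du$$
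is a nonnegative supermartingale. Its initial mean is at most $C\delta^\alpha$.

By (4.3), $D^\alpha\varphi(D/a)\ge\sigma^\alpha\varphi(\sigma/a)$ when $0<D\le\sigma$. Hence both
$$P\Big(\sup_{u\le s}D_u>\sigma\Big)\qquad\text{and}\qquad E\int_0^s\varphi(\sigma/a_{X_u})1_{\{0<D_u\le\sigma\}}\,du$$
are at most $C(\delta/\sigma)^\alpha$. If $X_s\ne X'_s$, then $D>0$ throughout $[0,s]$. Markov's inequality completes the proof. ∎

### 4.3. Proof of Proposition 4.3

We prove the bounds for $\rho^M$, uniformly in $M$, and then let $M\to\infty$. Note that $\rho^M_t(n)=0$ for $n>M$; we also set $\rho_t^M(\infty)=0$. For a small $t_0$ to be chosen, let
$$Q=\sup_{t\le t_0,\ n\ge2}\ \sigma_t\,e^{(t-\tau_n)^+/\kappa_t}\rho^M_t(n).$$
This is finite, since $\rho^M$ is bounded and the exponential factor equals 1 when $t\le\tau_M$ and $n\le M$.

Given $t\le t_0$, define $t'<t$ by $\Phi(t',\sigma_t)=1/2$, and put $s=t-t'$. Then
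$$\sigma_{t'}\ge2^{-1/\alpha}\sigma_t,\qquad\kappa_{t'}^2\le\kappa_t^2/2.\tag{4.9}$$
The first inequality follows from (4.3). The second holds because $\varphi(\sigma_t/a(u))/a(u)^2$ is nonincreasing in $u$. By (3.3) and the Markov property,
$$\rho^M_{t+\delta}(n)=E_n\big[W_{s+\delta}\,\rho^M_{t'}(R_{s+\delta});\ \zeta>s+\delta\big],\qquad\delta\ge0.\tag{4.10}$$

*Step 1: levels with $\tau_n\ge t-\eta_t/2$.* Let $n^*\ge n_t$ be the largest such level. Apply (2.10) to the chain started at $n^*$, and use the order-preserving Poisson construction. With $P_n$-probability at least $1-C\sqrt t$,
$$\tau(L^\circ_u)\ge t-u-\eta_t\qquad\text{for all }u\le t .$$
On this event, (4.1) gives, for small $t_0$,
$$\int_0^s\varphi(\sigma_t/a_{L^\circ_u})\,du\ge\int_{t'-\eta_t}^{t-\eta_t}\varphi(\sigma_t/a(u))\,du\ge\frac12-54\,t^{1/4}\ge\frac14 .$$
Lemmas 3.1 and 4.2 now bound the distance between $R_s$ and $R_{s+\delta}$. For $\delta\le\sigma_t$ we have $W_s,W_{s+\delta}=1+O(t)$. So (4.9) and (4.10) yield
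$$\sigma_t|\rho^M_{t+\delta}(n)-\rho^M_t(n)|\le CQ\big((\delta/\sigma_t)^\alpha+\sqrt t\big).\tag{4.11}$$
By (3.4), $\int_0^1\rho_u^M(n)\,du\le e^K$. Averaging (4.11) over $\delta\in[0,\varepsilon\sigma_t]$, for $\varepsilon\le1$, gives
$$\sigma_t\rho_t^M(n)\le e^K/\varepsilon+CQ(\varepsilon^\alpha+\sqrt t).\tag{4.12}$$

*Step 2: levels with $\tau_n\le t$.* Put $\theta=\sqrt2/\kappa_t$, and for $k\ge n$ let
$$g(k)=\exp\Big(\theta\tau_k+162\,\theta^2\sum_{i\ge k}\mu_ia_i^2\Big).$$
By (4.1), $\theta a_k^2\le C\sqrt{a(t)}$, which is small. For $k<m\le2k$, Lemma 2.1 therefore gives
$$\theta(\tau_k-\tau_m)(1+18\,\theta a_k^2)\le\log\frac{g(k)}{g(m)}\le2\theta(\tau_k-\tau_m).$$
Let $\mathcal A$ be the generator of $R$. Since $g$ decreases, we may replace $r$ by $r^\circ$ in a lower bound for $-\mathcal Ag$. Using $1-e^{-x}\ge x-x^2/2$ and (3.2), we obtain
$$-\frac{\mathcal Ag(k)}{g(k)}\ge\theta(1+18\theta a_k^2)(1-Ca_k)-8\theta^2a_k^2\ge\theta-C\theta a_k+\theta^2a_k^2\ge\theta-C' .$$
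So $e^{(\theta-C')u}g(R_u)1_{\{u<\zeta\}}$ is a supermartingale. Since $\theta^2\sum_{i\ge n}\mu_ia_i^2\le2$, it follows that
$$E_n\big[e^{\theta(\tau(R_s)+s-\tau_n)};\ \zeta>s\big]\le C .$$
By (4.9), $\sigma_t\rho_{t'}^M(k)\le CQ\,e^{-\theta(t'-\tau_k)}$ for every $k$. Inserting this in (4.10) gives
$$\sigma_t\rho^M_t(n)\le CQ\,e^{-\sqrt2\,(t-\tau_n)/\kappa_t}.\tag{4.13}$$

*Step 3: conclusion.* Use (4.13) when $t-\tau_n\ge B\kappa_t$, and (4.12) otherwise. The latter is allowed once $t_0$ is so small that $B\kappa_t\le\eta_t/2$. We get
$$Q\le\max\Big\{CQe^{-(\sqrt2-1)B},\ e^B\big(e^K/\varepsilon+CQ(\varepsilon^\alpha+\sqrt{t_0})\big)\Big\}.$$
Choose $B$ large, then $\varepsilon$ small, then $t_0$ small, so that both coefficients of $Q$ are at most $1/2$. As $Q$ is finite, it is bounded independently of $M$. This proves (4.4), and (4.11) gives (4.5). ∎

### 4.4. Proof that (i) implies (ii)

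By (2.8) and (4.3), for $B\ge1$,
$$\int\big(1\wedge(x/B)^2\big)\Pi_t(dx)\le4B^{-\alpha}+4t .$$
So $(Z_t)$ is tight as $t\to0$. Fix a sequence along which $Z_t\Rightarrow Z$, and put $z_k=(c_t-k)/b_t$. Below, $\zeta$ is the explosion time of $R$.

The function $u\mapsto\sigma_u$ increases. So (3.5) and (4.4) give $P_k(t<\zeta\le t+x\sigma_t)\le Cx$ for fixed $x>0$ and small $t$. By Proposition 4.1, $Z$ has no atoms. Hence, for $\varepsilon\in(0,1]$,
$$f_\varepsilon(z)=\varepsilon^{-1}P(z-\varepsilon<Z\le z)$$
is continuous and vanishes at $\pm\infty$. We claim that
$$\sup_{k\ge2}\big|\varepsilon^{-1}P_k(t<\zeta\le t+\varepsilon\sigma_t)-f_\varepsilon(z_k)\big|\to0.\tag{4.14}$$
For bounded $z_k$, this follows from Proposition 4.1. For large $|z_k|$ both terms are small, by Lemma 3.1 and the monotonicity of the explosion time of $L^\circ$ in its starting point.

Next, uniformly in $k\ge2$,
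$$\sigma_t\rho_t(k)=\varepsilon^{-1}P_k(t<\zeta\le t+\varepsilon\sigma_t)+O(\varepsilon^\alpha)+o(1).\tag{4.15}$$
If $\tau_k\ge t-\eta_t/2$, this follows by averaging (4.5) and using (3.5). Otherwise the left side is $o(1)$ by (4.4), since $\eta_t/\kappa_t\ge t^{-1/4}$. In that case the probability on the right is also $o(1)$, by (2.10) and Lemma 3.1.

By (4.2), the points $z_k$ become dense in $\mathbb R$. So (4.14) and (4.15) imply $\|f_\varepsilon-f_{\varepsilon'}\|_\infty\le C(\varepsilon^\alpha+\varepsilon'^\alpha)$. Thus $f_\varepsilon$ converges uniformly as $\varepsilon\to0$. The limit $f$ is a continuous density of $Z$ that vanishes at $\pm\infty$, and
$$\sup_{k\ge2}\big|\sigma_t\gamma_kP(N_t=k)-f(z_k)\big|\to0 .$$

The ratio $\gamma_{n_t}/\gamma_k$ is bounded for $k\ge v_t/2$, and tends to 1 uniformly for bounded $z_k$. This gives the pointwise assertion of (ii). Sum it over $|z_k|\le B$ and let $B\to\infty$ to obtain the assertion in total variation. ∎

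Passing to subsequences shows that (ii) implies (iii), with $c'_t=c_t$ and $b'_t=b_t$.

## 5. On the necessity of (F)

We prove that (iii) implies (i). Suppose that (F) fails. Choose $x_i\to0$ and $\omega_i\to\infty$ with $\omega_i^4\Lambda([0,x_i])\le x_i^2\varphi(x_i)$. Then
$$\varphi(x_i/\omega_i^2)\le2\varphi(x_i).\tag{5.1}$$
We will find times at which the approximating law has a macroscopic atom but is not degenerate.

*Step 1: choice of times.* Let $g_i(t)=\Phi(t,a(t)x_i/\omega_i)$. This function is left-continuous, has only downward jumps, and tends to 0 as $t\to0$. For fixed $t$, it tends to infinity with $i$, by (4.1). So, for large $i$, there is a first time $t_i$ at which $g_i=1$, and $t_i\to0$.

Dropping the index $i$, we have $\sigma_t=a(t)x/\omega$. We claim that
$$\Phi(t,\sigma_t/\omega)\le3.\tag{5.2}$$
Split the defining integral into two parts.

If $a(u)\ge a(t)/\omega$, then $\sigma_t/a(u)\le x$ and $\sigma_t/(\omega a(u))\ge x/\omega^2$. By (5.1), these $u$ contribute at most $2\Phi(t,\sigma_t)=2$.

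The other $u$ form an interval $(0,t']$ with $t'<t$ and $a(t')<a(t)/\omega$. Then $\sigma_t/\omega>a(t')x/\omega$, so they contribute at most $g(t')\le1$. This proves (5.2).

*Step 2: the approximating law.* By (2.8), (4.2) and (5.2), along this sequence,
$$\int(1\wedge\omega^2u^2)\,\Pi_t(du)\le13,\qquad\int(1\wedge u^2)\,\Pi_t(du)\ge c .$$
The compensated jumps of $Z_t$ of size at most $1/\omega$ have variance at most $13/\omega^2$. The larger jumps have total intensity at most 13, and their centering lies in $[0,13]$. Along a subsequence, therefore,
$$Z_t=z_0+Y_t+o_P(1),$$
where $z_0$ is a constant and $Y_t\ge0$ is compound Poisson with $P(Y_t=0)\ge e^{-13}$. The lower bound on $\Pi_t$ also gives $P(Y_t>c')\ge c'$ for some $c'>0$.

*Step 3: the contradiction.* Put $X_t=(c_t-N_t)/b_t$. By (1.1) and Proposition 4.1, for every $\varepsilon>0$,
$$\liminf P(|X_t-z_0|\le\varepsilon)\ge e^{-13},\qquad\liminf P(X_t>z_0+c'/2)\ge c'.\tag{5.3}$$
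Suppose that (iii) holds. The first event in (5.3) involves at most $2\varepsilon b_t+1$ values of $N_t$, all larger than $v_t/2$ for small $t$. The bound on point probabilities in (iii) therefore gives $b'_t\le C(\varepsilon b_t+1)$. Since $b_t\to\infty$ and $\varepsilon$ is arbitrary, $b_t'=o(b_t)$.

The tightness in (iii) now implies that $X_t$ differs from a deterministic sequence by $o_P(1)$. This contradicts (5.3), and completes the proof of Theorem 1.4. ∎
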